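\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
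\DeclareMathOperator{\Tr}{Tr}

\title[Torsion in syzygies]{Syzygies of Segre--Veronese varieties have bounded torsion, syzygies of Grassmannians do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which primes can change the $i$th Betti numbers in a family of projective varieties when $i$ is fixed. For products of projective spaces only finitely many primes can, even if the number of factors, their dimensions, and the line bundle all vary. For Pl\"ucker-embedded Grassmannians no odd prime can when $i \le 2$, but every prime does when $i=3$. For instance, if $p \ge 5$, then $\Gr(4p-2,20p-10)$ has more third syzygies in characteristic $p$ than in characteristic $0$. This answers a question of Booms, Erman, and Yang.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{hashimoto}, Hashimoto showed that the Segre embedding of $\bP^4 \times \bP^4$ has more third syzygies in characteristic $3$ than in characteristic $0$. Kurano \cite{kurano} found extra second syzygies of $\Gr(2,8)$ in characteristic $2$, and Andersen \cite{andersen} found that characteristic $5$ is exceptional for the second Veronese embedding of $\bP^6$. By computer, Jonsson \cite{jonsson} detected torsion of orders $7$, $11$, and $13$ in the closely related matching complexes, in increasingly high homological degrees. Booms, Erman, and Yang \cite[Question 7.1]{BEY} asked for new examples of this dependence among simple varieties such as Grassmannians, and for a specific example for each given prime.

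We give such examples, and we also decide, for Segre--Veronese varieties and for Grassmannians, whether large primes can only show up late in the resolution. For Segre--Veronese varieties this is so: for each $i$, a single integer annihilates the torsion in the $i$th integral Tor groups of all of them (see Corollary~\ref{cor:SV}). For Grassmannians it is not. The first and second Betti numbers of a Grassmannian are the same in all characteristics other than $2$ (see Theorem~\ref{thm:second}), but for every prime $p$ there is an explicit Grassmannian whose Betti number $\beta_{3,5}$ jumps in characteristic $p$ (see Theorem~\ref{thm:third}). For $p \ge 5$ we can take $\Gr(4p-2,20p-10)$.

The bound on torsion comes from making the Tor groups of all Segre--Veronese varieties part of one noetherian functor. Earlier finiteness results of this kind include \cite{snowden, catgb} for Segre embeddings, \cite{sam} for the Veronese embeddings of a fixed scheme, and, in characteristic $0$, \cite{raicu} for Segre--Veronese varieties and \cite{laudone} for Grassmannians. The torsion classes for Grassmannians are constructed from divided powers of polarization operators, and we detect them with the Cartier operator.

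\subsection*{Notation}

Write $\bN = \bZ_{\ge 0}$ and $[n] = \{1,\dots,n\}$, and let $\Sigma_n$ be the symmetric group. For a commutative graded ring $A$ with $A_0 = \bZ$, the Koszul complex has terms $K_{i,j}(A) = \bigwedge^i A_1 \otimes A_{j-i}$ and differential
\[
\partial(w_1 \wedge \cdots \wedge w_i \otimes f) = \sum_{a=1}^i (-1)^{a-1} w_1 \wedge \cdots \widehat{w_a} \cdots \wedge w_i \otimes w_a f.
\]
Its homology is denoted $\rH_{i,j}(A)$. Suppose that each $A_m$ is free of finite rank. Then $\rH_{i,j}(A) = \Tor_i^{\Sym(A_1)}(A,\bZ)_j$. For a field $F$, the homology of $K(A) \otimes F$ in bidegree $(i,j)$ has dimension $\beta_{i,j}(A;F)$, the graded Betti number of $A \otimes F$. If $F$ has characteristic $p$, the universal coefficient theorem gives
\begin{equation} \label{eqn:uct}
\beta_{i,j}(A;F) = \beta_{i,j}(A;\bQ) + \dim_{\bF_p} \rH_{i,j}(A)[p] + \dim_{\bF_p} \rH_{i-1,j}(A)[p],
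\end{equation}
where $H[p]$ is the subgroup of $H$ killed by $p$.

We use two facts about a commutative Koszul algebra over a field, for which see \cite{ACI}. Its Koszul homology vanishes in bidegree $(i,j)$ if $j > 2i$. In bidegree $(2,4)$, the Koszul homology is spanned by products of classes of bidegree $(1,2)$.

\section{The Segre--Veronese category}

\subsection{Noetherianity}

Besides projective spaces, we allow factors from a fixed finite list. By a \df{multigraded ring} we mean a quotient of $\bZ[x_1,\dots,x_n]$ by a homogeneous ideal contained in $(x_1,\dots,x_n)$, where the grading is by some $\bN^\ell$ and the degree of each variable is a standard basis vector. Fix a finite set $\cB$ of multigraded rings, possibly empty.

A \df{factor} is a pair $(B,d)$, where $B$ is either a member of $\cB$ or a standard graded polynomial ring $\bZ[x_1,\dots,x_n]$ with $n \ge 1$ arbitrary, and $d$ is a degree for $B$. Factors of the second kind are called \df{free}, and we regard the two kinds as disjoint. Given a finite sequence of factors $\xi = ((B_1,d_1),\dots,(B_s,d_s))$, set
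\[
A(\xi) = \bigoplus_{m \ge 0} (B_1)_{md_1} \otimes \cdots \otimes (B_s)_{md_s}.
\]
The variables of $\xi$ are the disjoint union of the variables of the $B_l$, and the degree of $\xi$ is $d(\xi) = (d_1,\dots,d_s)$. If all factors are free and all $d_l$ are positive, then $A(\xi)$ is the homogeneous coordinate ring of a Segre--Veronese variety.

\begin{definition}
Fix $j \ge 1$. The objects of the \df{Segre--Veronese category} $\cS_j$ are the finite sequences of factors. A morphism $\xi \to \xi' = ((B'_1,d'_1),\dots,(B'_{s'},d'_{s'}))$ consists of:
\begin{itemize}
\item An increasing injection $\iota \colon [s] \to [s']$ which takes free factors to free factors, and takes each other factor to a non-free factor with the same ring.
\item For each $l$, an increasing injection from the variables of $B_l$ to those of $B'_{\iota(l)}$. This is the identity for a non-free factor. We write $\alpha$ for the resulting relabeling of variables, monomials, and degrees.
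\item Monomials $u_1,\dots,u_j$ in the variables of $\xi'$, each of degree $d(\xi') - \alpha(d(\xi))$.
\end{itemize}
The composition of $(\alpha,(u_a))$ followed by $(\alpha',(u'_a))$ is $(\alpha'\alpha, (u'_a\, \alpha'(u_a)))$.
\end{definition}

An $\cS_j$-module is a functor from $\cS_j$ to abelian groups. It is \df{noetherian} if each subfunctor is generated by finitely many elements. This property passes to subquotients and to finite direct sums.

Let $P(\xi)$ be the free abelian group on the tuples $(w_1,\dots,w_j)$ of monomials of degree $d(\xi)$ in the variables of $\xi$. A morphism sends such a tuple to $(u_1\alpha(w_1),\dots,u_j\alpha(w_j))$, and this makes $P$ an $\cS_j$-module.

\begin{remark}
On the objects with one free factor in a fixed number of variables, $\cS_j$ is the part of Sam's Veronese category \cite{sam} with $j$ tensor factors. The next proof uses the Gr\"obner method of \cite{catgb, sam}. We apply Higman's lemma twice, once to the variables and once to the factors.
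\end{remark}

\begin{proposition} \label{prop:noeth}
The $\cS_j$-module $P$ is noetherian.
\end{proposition}

\begin{proof}
A poset is well-quasi-ordered if every infinite sequence in it has an infinite weakly increasing subsequence. This holds for $\bN$, and it is preserved by finite products and finite disjoint unions. Given a poset $T$, let $T^\star$ be the set of finite words in $T$, where one word is below another if it is termwise below a subsequence of it. By Higman's lemma \cite{higman}, $T^\star$ is well-quasi-ordered if $T$ is. Hence $T^\star$ is well-quasi-ordered for
\[
T = (\bN^j)^\star \amalg \coprod_{B \in \cB} (\bN^j)^{n(B)},
\]
where $n(B)$ is the number of variables of $B$.

Let $w = (w_1,\dots,w_j)$ be a basis element of $P(\xi)$. Each variable gives a vector in $\bN^j$, namely its exponents in $w_1,\dots,w_j$. So each factor gives an element of $T$, and $w$ gives a word in $T^\star$. Suppose that the word of $w$ is below the word of a basis element $w' \in P(\xi')$. The subsequences which witness this define $\iota$ and $\alpha$ such that $\alpha(w_a)$ divides $w'_a$ for all $a$. Each quotient $u_a = w'_a/\alpha(w_a)$ has degree $d(\xi') - \alpha(d(\xi))$. So there is a morphism which takes $w$ to $w'$.

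Order the basis of $P(\xi)$ lexicographically, listing the exponents by factor, then by variable, and then by $a \in [j]$. A morphism inserts zeros into this list at fixed positions and then adds a fixed vector. So it preserves the order, and therefore takes leading terms to leading terms.

Now suppose that a subfunctor $M \subseteq P$ is not finitely generated. Choose $f_t \in M(\xi_t)$ recursively so that $f_t$ is not in the subfunctor generated by $f_1,\dots,f_{t-1}$, and so that its leading basis element is least among such elements of $M(\xi_t)$. There are indices $t_1 < t_2 < \cdots$ along which the words of the leading basis elements weakly increase. For some $e$, the leading coefficient of $f_{t_e}$ lies in the ideal of $\bZ$ generated by the leading coefficients of $f_{t_1},\dots,f_{t_{e-1}}$. We can then cancel the leading term of $f_{t_e}$ by a linear combination of images of these elements under morphisms. This contradicts the choice of $f_{t_e}$.
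\end{proof}

\subsection{Ordered Koszul complexes}

A morphism of $\cS_j$ treats the $j$ slots differently, so it does not act on exterior powers. We therefore use a version of the Koszul complex which remembers the slots. For a graded ring $A$ and $0 \le i \le j$, set
\[
L_{i,j}(A) = \bigoplus_{S \subseteq [j],\ |S| = i} A_1^{\otimes S} \otimes A_{j-i}.
\]
Given distinct $s_1,\dots,s_i \in [j]$, let $\langle s_1{:}w_1,\dots,s_i{:}w_i; f\rangle$ be the tensor with $w_a$ in slot $s_a$ and last factor $f$, multiplied by the sign of the permutation which sorts $s_1,\dots,s_i$. The differential sends this element to
\[
\sum_{a=1}^i (-1)^{a-1} \langle s_1{:}w_1,\dots,\widehat{s_a{:}w_a},\dots,s_i{:}w_i; w_af\rangle.
\]

\begin{lemma} \label{lem:transfer}
Multiplication by $j!$ on the complex $K_{\bullet,j}(A)$ factors through $L_{\bullet,j}(A)$.
\end{lemma}

\begin{proof}
The formula $\pi\langle s_1{:}w_1,\dots,s_i{:}w_i; f\rangle = w_1 \wedge \cdots \wedge w_i \otimes f$ defines a chain map. In the other direction, set
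\[
\sigma(w_1 \wedge \cdots \wedge w_i \otimes f) = (j-i)! \sum \langle s_1{:}w_1,\dots,s_i{:}w_i; f\rangle,
\]
where the sum is over all sequences of $i$ distinct elements of $[j]$. This is well-defined, since the terms cancel in pairs if two of the $w_a$ agree. A sequence of length $i-1$ can be extended at a given position in $j-i+1$ ways, so $\sigma$ is a chain map. The sum has $j!/(j-i)!$ terms, so $\pi\sigma = j!$.
\end{proof}

\begin{theorem} \label{thm:bounded}
There is a positive integer $N(\cB,j)$ which annihilates the torsion subgroup of $\rH_{i,j}(A(\xi))$ for every $i$ and every sequence of factors $\xi$.
\end{theorem}

\begin{proof}
Let a morphism act on the summand of $L_{i,j}(A(\xi))$ indexed by $S$ as follows. It sends $w$ in slot $s \in S$ to $u_s\alpha(w)$, and it sends the last factor $f$ to $(\prod_{s \notin S} u_s)\alpha(f)$. This commutes with the differential, so we get a complex of $\cS_j$-modules. Since $A(\xi)$ is generated in degree $1$, multiplying the slots outside of $S$ exhibits each summand as a quotient of $P$.

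By Proposition~\ref{prop:noeth}, the total homology of this complex is noetherian. Its torsion subgroups form a subfunctor. This subfunctor is generated by finitely many torsion elements, and so it is killed by one integer $N>0$. By Lemma~\ref{lem:transfer}, we can take $N(\cB,j) = j!\,N$.
\end{proof}

\begin{corollary} \label{cor:SV}
For each $i$ there is a positive integer $N_i$ with the following property. Let $A$ be the homogeneous coordinate ring, over $\bZ$, of any product of projective spaces embedded by any ample line bundle. Then $N_i$ annihilates the torsion of $\Tor_i^{\Sym(A_1)}(A,\bZ)$. Furthermore, $\beta_{i,j}(A;F) = \beta_{i,j}(A;\bQ)$ for all $j$ and all fields $F$ in which $N_i \ne 0$.
\end{corollary}

\begin{proof}
Segre products and Veronese subrings of Koszul algebras are Koszul \cite{BF}. So if $j > 2i$, then $\beta_{i,j}(A;F) = 0$ for every field $F$, and hence $\rH_{i,j}(A) = 0$. By Theorem~\ref{thm:bounded} and \eqref{eqn:uct}, we can take $N_i = \prod_{j=1}^{2i} N(\varnothing,j)$.
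\end{proof}

\section{Syzygies of Grassmannians}

Let $A(k,n)$ be the ring generated over $\bZ$ by the maximal minors of a generic $k \times n$ matrix, with the minors in degree $1$. We recall the following from standard monomial theory \cite[\S 4]{BV}. The ring $A(k,n)$ is a free abelian group with a basis of standard monomials. For each field $F$, the ring $A(k,n) \otimes F$ is the coordinate ring of $\Gr(k,n)$ in its Pl\"ucker embedding. The straightening relations are a quadratic Gr\"obner basis for its ideal, so this ring is Koszul.

\begin{lemma} \label{lem:summand}
If $k \le k'$ and $n-k \le n'-k'$, then the complex $K(A(k,n))$ is a direct summand of $K(A(k',n'))$.
\end{lemma}

\begin{proof}
The columns of the matrix give a $\bZ^{n+1}$-grading on $K(A(k,n+1))$. The part of degree $0$ in the last column is $K(A(k,n))$. This lets us increase $n-k$. Using the isomorphism $A(k,n) \cong A(n-k,n)$, we can also increase $k$.
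\end{proof}

\subsection{Polarization operators}

In this subsection $k$ is even and positive, and $A = A(k,n)$. Let $U = \bZ^n$ have basis $e_1,\dots,e_n$, so that $A_1 = \bigwedge^k U$. Let $V = \bZ^j$ have basis $v_1,\dots,v_j$. As in skew Howe duality \cite{howe}, we use the action of $\mathbf{GL}(V)$ on the exterior algebra
\[
\Lambda = \textstyle\bigwedge(U \otimes V) = \bigwedge(U \otimes v_1) \otimes \cdots \otimes \bigwedge(U \otimes v_j).
\]
The degrees in the $j$ slots give a grading by \df{weights} in $\bN^j$. The part of weight $(k,\dots,k)$ is $W = A_1^{\otimes j}$, and we let $\pr \colon \Lambda \to W$ be the projection. Since $k$ is even, permutation matrices act on $W$ by permuting the slots, with no signs.

For $a \ne b$, let $g_{ab}(t)$ be the elementary matrix which sends $v_b$ to $v_b + tv_a$ and fixes the other basis vectors. On any polynomial representation of $\mathbf{GL}(V)$, define operators $E_{ab}^{(r)}$ by
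\[
g_{ab}(t) = \sum_{r \ge 0} t^r E_{ab}^{(r)}.
\]
With $E_{ab} = E_{ab}^{(1)}$, we have $E_{ab}^r = r!\,E_{ab}^{(r)}$. Let $I_{ab} \subseteq W$ be the kernel of the map which multiplies slots $a$ and $b$ into $A_2$ and leaves the other slots alone.

\begin{lemma} \label{lem:plucker}
For all $a \ne b$, we have $I_{ab} = \sum_{r \ge 1} \pr(E_{ab}^{(r)}\Lambda)$.
\end{lemma}

\begin{proof}
The other slots play no role, so take $j=2$ and $(a,b) = (2,1)$. The map
\[
\textstyle E_{21}^{(r)} \colon \bigwedge^{k+r}U \otimes \bigwedge^{k-r}U \to \bigwedge^k U \otimes \bigwedge^k U
\]
is comultiplication followed by multiplication. Its composition with the map to $A_2$ is an alternating multilinear function of $k+r$ columns of length $k$, so it vanishes for $r \ge 1$. By \cite[Theorem II.2.16]{ABW}, the quotient of $\bigwedge^k U \otimes \bigwedge^k U$ by the images of these maps is free, with the standard tableaux as a basis. These map to the standard monomial basis of $A_2$.
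\end{proof}

Now suppose that $j = i+2$, and put $b = i+1$ and $c = i+2$. Define a surjection $W \to K_{i,j}(A)$ by
\[
[w_1 \otimes \cdots \otimes w_j] = w_1 \wedge \cdots \wedge w_i \otimes w_bw_c,
\]
and set $[m] = [\pr(m)]$ for $m \in \Lambda$. For $a \in [i]$, put
\[
X_a^{(r)} = E_{ba}^{(r)}, \qquad Y_a^{(r)} = E_{ca}^{(r)}.
\]
The corresponding elementary matrices commute, so these operators generate a commutative ring $\Gamma$ of endomorphisms of $\Lambda$. The set
\[
J = \{D \in \Gamma \mid [Dm] \text{ is a boundary for all } m \in \Lambda\}
\]
is an ideal of $\Gamma$. We will also use the \df{opposite convention}, in which $X_a^{(r)} = E_{ab}^{(r)}$ and $Y_a^{(r)} = E_{ac}^{(r)}$, and $\Gamma$ and $J$ are defined from these operators.

\begin{lemma} \label{lem:J}
In either convention, if $r_1,\dots,r_i \ge 1$, then $J$ contains all coefficients of the following polynomial in $t$:
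\[
\prod_{a=1}^i \Big( \sum_{s=0}^{r_a} t^s X_a^{(r_a-s)} Y_a^{(s)} \Big).
\]
\end{lemma}

\begin{proof}
First consider the constant term $D = \prod_a X_a^{(r_a)}$. For $m \in \Lambda$, the element $w = \pr(Dm)$ lies in $I_{ab}$ for every $a \in [i]$ by Lemma~\ref{lem:plucker}. Apply to $w$ the map
\[
W \to K_{i+1,j}(A), \qquad w_1 \otimes \cdots \otimes w_j \mapsto w_1 \wedge \cdots \wedge w_i \wedge w_c \otimes w_b,
\]
and then take the boundary. For $a \in [i]$, the $a$th term of the boundary multiplies slots $a$ and $b$, so it vanishes. The last term is $(-1)^i[w]$. Hence $D \in J$.

Let $g = g_{cb}(t)$ in the first convention, and let $g = g_{bc}(-t)$ in the opposite one. In the respective cases we have
\[
g\,g_{ba}(u)\,g^{-1} = g_{ba}(u)\,g_{ca}(ut), \qquad g\,g_{ab}(u)\,g^{-1} = g_{ab}(u)\,g_{ac}(ut).
\]
Comparing coefficients of $u^{r_a}$ shows that the polynomial in the statement is $gDg^{-1}$. The bracket kills $I_{bc}$, so Lemma~\ref{lem:plucker} gives $[gm'] = [m']$ for all $m' \in \Lambda[t]$. Therefore $[gDg^{-1}m] = [Dg^{-1}m]$, and each coefficient of the right side is a boundary.
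\end{proof}

\subsection{Second syzygies}

For $k=2$, the next result is contained in the work of Kurano and Hashimoto on Pfaffians \cite{kurano, hashimoto2}, which also shows that characteristic $2$ has to be excluded. We make no claim of novelty for it in characteristic $0$.

\begin{theorem} \label{thm:second}
Let $F$ be a field of characteristic different from $2$, and let $A = A(k,n)$ with $k$ and $n$ arbitrary. Then $\beta_{2,j}(A;F) = 0$ for $j \ne 3$. Consequently, $\beta_{i,j}(A;F) = \beta_{i,j}(A;\bQ)$ for all $i \le 2$ and all $j$.
\end{theorem}

\begin{proof}
Since $A \otimes F$ is Koszul, it suffices to show that $\beta_{2,4}(A;F) = 0$. The remaining numbers $\beta_{1,2}$ and $\beta_{2,3}$ are then determined by the Hilbert function. By Lemma~\ref{lem:summand} we may assume that $k$ is even. Take $i=2$ and $j=4$, extend scalars to $F$, and write $\equiv$ for equality modulo boundaries.

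The cycles in $K_{1,2}$ form the kernel of $A_1 \otimes A_1 \to A_2$. If we put one such cycle in slots $1,3$ and another in slots $2,4$, then the bracket of the resulting tensor is their product in the Koszul complex. These products span the homology in bidegree $(2,4)$. By Lemma~\ref{lem:plucker}, this homology is therefore spanned by the classes of the elements $[X_1^{(r)}Y_2^{(s)}m]$ with $r,s \ge 1$.

The following computation is valid in both conventions. By Lemma~\ref{lem:J}, the ideal $J$ contains $X_1^{(e)}X_2^{(f)}$ and $Y_1^{(e)}Y_2^{(f)}$ for all $e,f \ge 1$. Taking $(r_1,r_2) = (r,s)$ and the coefficient of $t^s$, it also contains
\[
\sum_{e=0}^{\min(r,s)} X_1^{(r-e)}Y_1^{(e)}X_2^{(e)}Y_2^{(s-e)}.
\]
Each term with $e \ge 1$ lies in $J$, except possibly when $e=r=s$. So $X_1^{(r)}Y_2^{(s)} \in J$ if $r \ne s$, and
\begin{equation} \label{eqn:two-term}
X_1^{(r)}Y_2^{(r)} + Y_1^{(r)}X_2^{(r)} \in J.
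\end{equation}

It remains to treat $r=s$. Put $w = \pr(E_{31}^{(r)}E_{42}^{(r)}m)$ and $w' = \pr(E_{41}^{(r)}E_{32}^{(r)}m)$, and let $\tau = (13)(24) \in \Sigma_4$. Apply \eqref{eqn:two-term} to $m$ in the first convention, and to $\tau m$ in the opposite one. This gives
\[
[w] + [w'] \equiv 0, \qquad [\tau w] + [\tau w'] \equiv 0.
\]
Transposing a cycle in $K_{1,2} = A_1 \otimes A_1$ changes it by a boundary. The tensor $w$ is a sum of tensor products of cycles in slots $1,3$ and $2,4$, so $[\tau w] \equiv [w]$. In the same way, $w'$ is a sum of tensor products of cycles in slots $1,4$ and $2,3$, so $[(14)(23)w'] \equiv [w']$. Now $\tau = (12)(34) \cdot (14)(23)$, and $(12)(34)$ changes the sign of the bracket. Hence $[\tau w'] \equiv -[w']$. Adding the two displayed relations gives $2[w] \equiv 0$.
\end{proof}

\subsection{Third syzygies}

Fix a prime $p$, and take $i=3$ and $j=5$. We only use the first convention, so $X_a^{(r)} = E_{4a}^{(r)}$ and $Y_a^{(r)} = E_{5a}^{(r)}$. For $r,s \in \bN^3$, put
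\[
D_{r,s} = \prod_{a=1}^3 X_a^{(r_a)}Y_a^{(s_a)}.
\]
Call $(r,s)$ \df{positive} if $r_a + s_a > 0$ for $a = 1,2,3$.

\begin{lemma} \label{lem:torsion}
Let $k$ be even and let $(r,s)$ be positive. For every $m \in \Lambda$, the element $[D_{pr,ps}\,m]$ is a cycle, and its class in $\rH_{3,5}(A(k,n))$ has finite order.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:J}, $J$ contains the coefficients $c_0,\dots,c_3$ of $\prod_{a=1}^3 (X_a + tY_a)$. We have
\[
c_0 = X_1X_2X_3, \qquad X_1X_2\,c_1 - (Y_1X_2 + X_1Y_2)\,c_0 = X_1^2X_2^2Y_3.
\]
The set $\{c_0,\dots,c_3\}$ is stable under permuting the indices and under exchanging $X$ with $Y$. So $J$ contains every product $Z_1^2Z_2^2Z_3^2$ with $Z_a \in \{X_a,Y_a\}$. Since $(r,s)$ is positive and $p \ge 2$, one of these products divides $\prod_a X_a^{pr_a}Y_a^{ps_a}$, which is a positive integer multiple of $D_{pr,ps}$. So a positive multiple of $[D_{pr,ps}\,m]$ is a boundary. The element itself is then a cycle, because $K_{2,5}$ is torsion-free.
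\end{proof}

To see that some of these classes are nonzero, we map them to the polynomial ring
\[
R = \Sym(V \oplus V) \otimes \bF_p = \bF_p[x_1,\dots,x_5,y_1,\dots,y_5].
\]
Here $g_{ab}(t)$ acts by $x_b \mapsto x_b + tx_a$ and $y_b \mapsto y_b + ty_a$. The weight of a monomial is the list of its degrees in the five pairs $(x_a,y_a)$. For $a \in [4]$, let $\gamma_a \in \Sigma_5$ be the permutation which fixes $5$, sends $a$ to $4$, and sends $[4] \setminus \{a\}$ to $[3]$ in increasing order.

\begin{definition}
Let $k$ be even and positive. A \df{cocycle of degree $k$} is a linear functional $\varphi \colon R \to \bF_p$ which vanishes on all weights other than $(k,k,k,k,k)$ and satisfies:
\begin{enumerate}
\item[(a)] $\varphi \circ \sigma = \sgn(\sigma)\,\varphi$ for all $\sigma \in \Sigma_3$,
\item[(b)] $\varphi \circ E_{54}^{(r)} = 0$ for all $r \ge 1$,
\item[(c)] $\sum_{a=1}^4 (-1)^a \varphi \circ \gamma_a = 0$.
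\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:detect}
Let $\varphi$ be a cocycle of degree $k$ with $\varphi \circ D_{r,s} \ne 0$, and let $n = 5k$. Then there are an element $m \in \Lambda$ and a homomorphism $\Phi \colon K_{3,5}(A(k,n)) \to \bF_p$ such that $\Phi$ kills all boundaries and $\Phi([D_{r,s}\,m]) \ne 0$.
\end{lemma}

\begin{proof}
Choose a monomial $f$ with $\varphi(D_{r,s}f) \ne 0$. Its total degree is $n$; let $h$ be its degree in the $x$ variables. The part of $\Lambda$ which has degree $1$ in each of $e_1,\dots,e_n$ is a copy of $V^{\otimes n}$. Define $\rho \colon \Lambda \to R$ on this part by
\[
(e_1 \otimes v_{a_1}) \wedge \cdots \wedge (e_n \otimes v_{a_n}) \mapsto x_{a_1} \cdots x_{a_h}\, y_{a_{h+1}} \cdots y_{a_n},
\]
and let $\rho$ be zero in all other multidegrees in $e_1,\dots,e_n$. Then $\rho$ preserves weights, and it commutes with $\Sigma_5$ and with all $E_{ab}^{(r)}$. Also $f = \rho(m)$ for some $m$.

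The kernel of the bracket $W \to K_{3,5}$ is spanned by three kinds of elements:
\begin{itemize}
\item the elements of $I_{45}$, which $\varphi\rho$ kills by (b) and Lemma~\ref{lem:plucker};
\item the elements $w - \sgn(\sigma)\sigma w$ with $\sigma \in \Sigma_3$, which $\varphi\rho$ kills by (a);
\item tensor products of Pl\"ucker coordinates in which two of the first three agree. These have degree at least $2$ in some $e_l$, so $\rho$ kills them.
\end{itemize}
Hence there is a homomorphism $\Phi$ with $\Phi([m']) = \varphi(\rho(m'))$ for all $m' \in \Lambda$. The boundaries in $K_{3,5}$ are the elements $\sum_{a=1}^4 (-1)^{a-1}[\gamma_aw]$ with $w \in W$, and $\Phi$ kills them by (c). Finally, $\Phi([D_{r,s}\,m]) = \varphi(D_{r,s}f) \ne 0$.
\end{proof}

The \df{Cartier operator} $C \colon R \to R$ is the following surjective linear map. If all ten exponents of a monomial are congruent to $-1$ modulo $p$, then $C$ replaces each exponent $pe+p-1$ by $e$. All other monomials are sent to $0$. We extend $C$ linearly over $\bF_p[t]$. The first assertion below is a special case of the coordinate invariance of the trace of Frobenius (see \cite[\S 1.3]{BK}), and we include the short calculation.

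\begin{lemma} \label{lem:cartier}
We have $C \circ g_{ab}(t) = g_{ab}(t^p) \circ C$. Consequently, if $\varphi$ is a cocycle of degree $k$ with $\varphi \circ D_{r,s} \ne 0$, then $\varphi \circ C$ is a cocycle of degree $pk+2p-2$ with $\varphi \circ C \circ D_{pr,ps} \ne 0$.
\end{lemma}

\begin{proof}
Both operators act separately on the $x$ variables and on the $y$ variables. So it suffices to check the identity in the two variables $x_a,x_b$, where
\[
g_{ab}(t)(x_a^ux_b^w) = \sum_{l=0}^w \binom{w}{l} t^l x_a^{u+l}x_b^{w-l}.
\]
A term survives $C$ only if $u+l \equiv w-l \equiv -1 \pmod p$. If $p \nmid l$ for such a term, then adding $l$ to $w-l$ in base $p$ involves a carry, so $p$ divides $\binom{w}{l}$. Thus both sides of the identity vanish unless $u = pu'+p-1$ and $w = pw'+p-1$. In that case only the terms with $l = pl'$ contribute, and $\binom{w}{l} \equiv \binom{w'}{l'}$ by Lucas's theorem. The result is $x_a^{u'}(x_b + t^px_a)^{w'}$, as required.

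It follows that $C E_{ab}^{(pl)} = E_{ab}^{(l)} C$ for all $l$, and that $C E_{ab}^{(l)} = 0$ if $p \nmid l$. Also $C$ commutes with $\Sigma_5$, and the only weight which it takes to $(k,\dots,k)$ has all entries equal to $pk+2p-2$. So $\varphi \circ C$ is a cocycle of this degree. Finally, $\varphi \circ C \circ D_{pr,ps} = \varphi \circ D_{r,s} \circ C$, which is nonzero because $C$ is surjective.
\end{proof}

We still need a cocycle to start from.

\begin{lemma} \label{lem:seed}
In each of the following cases, there are a cocycle $\varphi$ of degree $k$ and a positive $(r,s)$ with $\varphi \circ D_{r,s} \ne 0$:
\begin{enumerate}
\item[(1)] $p \ge 5$ and $k = 2$;
\item[(2)] $p$ is arbitrary and $k = 2q-4$, where $q \ge 6$ is a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weight space $(2,2,2,2,2)$ is the fifth tensor power of the space of binary quadratic forms. Let $\Omega = \partial_{x_4}\partial_{y_5} - \partial_{x_5}\partial_{y_4}$, and define
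\[
\varphi\Big(\prod_{a=1}^5 f_a(x_a,y_a)\Big) = \det(f_1,f_2,f_3) \cdot \Omega^2\big(f_4(x_4,y_4)f_5(x_5,y_5)\big),
\]
where the determinant is taken in the basis $x^2,xy,y^2$. Condition (a) is clear. The operator $\Omega$ commutes with $E_{54} = x_5\partial_{x_4} + y_5\partial_{y_4}$. So it commutes with each $E_{54}^{(r)}$ over $\bZ$, and hence over $\bF_p$. Now $\Omega^2$ takes quartics in $x_4,y_4,x_5,y_5$ to constants, and $E_{54}^{(r)}$ kills constants for $r \ge 1$. This gives (b). The sum in (c) is an alternating multilinear function of four vectors $f_1,\dots,f_4$ in a space of dimension $3$, so it vanishes. Finally,
\[
X_1X_2Y_3\big(x_1^3\,y_2^3\,(x_3+y_3)^3\,x_5\big) = 27\,x_1^2 \cdot y_2^2 \cdot (x_3+y_3)^2 \cdot x_4y_4 \cdot (x_5^2+x_5y_5).
\]
The value of $\varphi$ on this element is $27 \cdot (-2) \cdot (-2) = 108$, which is nonzero for $p \ge 5$.

(2) Write $q = p^e$. Let $\Tr(f)$ be the coefficient of $\prod_a (x_ay_a)^{q-1}$ in $f$, which is the constant term of $C^e(f)$. The functional $\Tr$ is invariant under $\Sigma_5$, and by Lemma~\ref{lem:cartier} it is invariant under every $g_{ab}(t)$. Put $\delta_{ab} = x_ay_b - x_by_a$, and define
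\[
\Psi = \delta_{12}\delta_{23}\delta_{31}\delta_{45}^2, \qquad \varphi(f) = \Tr(\Psi f).
\]
Since $\Psi$ has weight $(2,\dots,2)$, the functional $\varphi$ is supported in weight $(2q-4,\dots,2q-4)$. If $g$ is a permutation or a product of elementary matrices, then $\varphi(gf) = \Tr((g^{-1}\Psi)f)$.

Conditions (a) and (b) follow, because $\Psi$ is skew-symmetric under $\Sigma_3$ and is fixed by $g_{54}(t)$. For (c), note that $\delta_{12}\delta_{23}\delta_{31}$ is, up to sign, the determinant with rows $(x_a^2,x_ay_a,y_a^2)$ for $a \in [3]$. So $\sum_a (-1)^a\gamma_a^{-1}\Psi$ is, up to sign, the determinant with rows $(x_a^2,x_ay_a,y_a^2,\delta_{a5}^2)$ for $a \in [4]$. This vanishes, since the last column is a combination of the other three.

Let $D = X_1^{(2)}Y_2^{(2)}X_3Y_3$. This is the coefficient of $t_1^2t_2^2t_3t_4$ in the product
\[
g = g_{41}(t_1)\,g_{52}(t_2)\,g_{43}(t_3)\,g_{53}(t_4).
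\]
Inverting $g$ changes the signs of the $t_l$, so $\varphi(Df) = \Tr((D\Psi)f)$. As $\Psi$ is quadratic in each pair of variables, $D\Psi$ is the coefficient of $t_3t_4$ in $\delta_{45} \cdot t_3\delta_{54} \cdot t_4\delta_{54} \cdot \delta_{45}^2$. That is, $D\Psi = \delta_{45}^5$. The coefficient of $x_4^5y_5^5$ in this polynomial is $1$. Since $q \ge 6$, we can take $f = \prod_a (x_ay_a)^{q-1}/(x_4^5y_5^5)$, and then $\varphi(Df) = 1$.
\end{proof}

\begin{theorem} \label{thm:third}
Set $k_2 = 26$, $k_3 = 46$, and $k_p = 4p-2$ for each prime $p \ge 5$. If $k \ge k_p$ and $n-k \ge 4k_p$, then $\rH_{3,5}(A(k,n))$ has an element of order $p$. In particular, the Betti numbers $\beta_{3,5}$ and $\beta_{4,5}$ of $\Gr(k,n)$ are strictly larger in characteristic $p$ than in characteristic $0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:summand}, we may assume that $k = k_p$ and $n = 5k_p$. Lemma~\ref{lem:seed} gives a cocycle which is nonzero on the image of $D_{r,s}$ for some positive $(r,s)$. We take it of degree $2$ if $p \ge 5$, of degree $12$ if $p=2$ (with $q=8$), and of degree $14$ if $p=3$ (with $q=9$). By Lemma~\ref{lem:cartier}, there is then a cocycle of degree $k_p$ which is nonzero on the image of $D_{pr,ps}$.

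Let $m$ and $\Phi$ be obtained from this cocycle by Lemma~\ref{lem:detect}, and put $z = [D_{pr,ps}\,m]$. By Lemma~\ref{lem:torsion}, $z$ is a cycle whose class has finite order. The map $\Phi$ induces a homomorphism $\rH_{3,5}(A(k,n)) \to \bF_p$ which does not kill this class, so the order is divisible by $p$. The statement about Betti numbers follows from \eqref{eqn:uct}.
\end{proof}

\section{Complements}

The non-free factors in Theorem~\ref{thm:bounded} let us extend Corollary~\ref{cor:SV} to other homogeneous spaces.

\begin{corollary}
Fix $i$ and $r$. The conclusions of Corollary~\ref{cor:SV} hold, with an integer depending only on $i$ and $r$, for all products of projective spaces and of flag varieties of split simple groups of rank at most $r$, embedded by arbitrary ample line bundles.
\end{corollary}

\begin{proof}
Let $G$ be a split, simply connected, simple group over $\bZ$. Let $B_G$ be the direct sum, over the dominant weights $\lambda$, of the sections of the line bundle of weight $\lambda$ on the full flag variety of $G$. Over any field, these line bundles have no higher cohomology, and the multiplication maps between their sections are surjective \cite[\S 3.1]{BK}. So $B_G$ is free, its formation commutes with base change, and it is generated by the pieces indexed by fundamental weights. Thus $B_G$ is a multigraded ring in our sense.

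Let $\cB$ consist of the rings $B_G$ with $G$ of rank at most $r$. Each coordinate ring in the statement has the form $A(\xi)$. It is the coordinate ring of a flag variety of a semisimple group, so it is Koszul over every field \cite[\S 3.5]{BK}. The proof of Corollary~\ref{cor:SV} now applies.
\end{proof}

Theorem~\ref{thm:third} shows that the bound on the rank cannot be dropped. For Pl\"ucker embeddings, we can say exactly which families have bounded torsion.

\begin{corollary}
For a set of Grassmannians $\Gr(k,n)$, the following are equivalent:
\begin{enumerate}
\item[(1)] The numbers $\min(k,n-k)$ are bounded.
\item[(2)] For each $i$, one positive integer annihilates the torsion of all of the groups $\rH_{i,j}(A(k,n))$.
\item[(3)] Only finitely many primes occur as orders of elements of the groups $\rH_{3,5}(A(k,n))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). By duality we may assume that $k$ is bounded, and only the degrees $j \le 2i$ matter. Each $\bZ^n$-graded piece of $K_{\bullet,j}(A(k,n))$ involves at most $jk$ columns, so it is isomorphic to a graded piece of $K_{\bullet,j}(A(k,n'))$ for some $n' \le jk$. Thus only finitely many complexes occur, which gives (2). Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:third}.
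\end{proof}

\begin{remark}
A noetherian functor with values in $\bZ[1/N]$-modules has torsion of bounded exponent, as in the proof of Theorem~\ref{thm:bounded}. So for no positive integer $N$, and no indexing category, can the groups $\rH_{3,5}(A(k,n)) \otimes \bZ[1/N]$ all be values of one noetherian functor. This is in contrast with the finiteness results for Grassmannians over a field of characteristic $0$ in \cite{laudone}.
\end{remark}

Our proof gives no explicit value for the integers $N_i$ in Corollary~\ref{cor:SV}. We also do not know the smallest Grassmannian which has $p$-torsion in its third syzygies.

\end{document}
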